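\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{babel}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title[A short proof of Rauzy's theorem]{Banach-Mazur computability and subgroups of finitely presented groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rauzy proved that a property of marked groups is semi-decidable among the subgroups of each finitely presented group with solvable word problem exactly when it is Banach-Mazur semi-decidable. The difficulty of this result lies in the Higman-Clapham-Valiev embedding theorem. We give a short proof of both theorems, in which the only group theory we quote is the normal form theorems for HNN extensions and amalgams. The main step encodes a Turing machine as the intersection of two free retracts in an HNN extension of $\Z^{5}$.

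We also recover Rauzy's theorem that the space of marked groups is not computably Polish.
\end{abstract}

\maketitle
\tableofcontents{}

\section{Introduction}

In 1961, Higman \cite{Higman} showed that every finitely generated recursively presented group embeds in a finitely presented group. Clapham \cite{Clapham} and Valiev \cite{Valiev} later showed that this can be done without losing solvability of the word problem. A finitely presented group with solvable word problem can therefore have very complicated subgroups. In \cite{Rauzy}, Rauzy determined exactly which properties of these subgroups can escape recognition by an algorithm.

\subsection{Marked groups and Banach-Mazur computability}

A \emph{$k$-marked group} is a group together with a generating $k$-tuple, up to isomorphisms that respect the tuples. A sequence $(G_n,S_n)_{n\in\N}$ of marked groups is \emph{computable} if one algorithm, given $n$, finds the length of $S_n$ and solves the word problem of $G_n$ over $S_n$. A property $P$ of marked groups is \emph{Banach-Mazur semi-decidable} if, for every computable sequence, the set of $n$ such that $(G_n,S_n)$ has $P$ is computably enumerable (c.e.).

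Our aim is to give a simple proof of the following result, which is Theorem A of \cite{Rauzy}.

\begin{theoremalpha}[Rauzy]\label{thm:A}
For any property $P$ of marked groups, the following two conditions are equivalent.
\begin{enumerate}
\item In some finitely presented group $H$ with solvable word problem, the set of finite tuples of words $T$ such that $(\langle T\rangle,T)$ has $P$ is not c.e.
\item $P$ is not Banach-Mazur semi-decidable.
\end{enumerate}
\end{theoremalpha}

\subsection{Where the difficulty lies}

The proof in \cite{Rauzy} quotes an effective embedding of countable groups into finitely generated ones, and then the following theorem.

\begin{theoremalpha}[Higman, Clapham, Valiev]\label{thm:B}
Let $G=\langle A\mid R\rangle$, with $A$ finite and $R$ c.e. From $A$ and a program enumerating $R$, one can compute a finite presentation of a group $H$ whose generators include $A$, such that the identity on $A$ induces an embedding $G\hookrightarrow H$. The word problem of $H$ is solvable with an oracle for that of $G$.
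\end{theoremalpha}

An embedding theorem of this kind cannot be avoided. Indeed, suppose that $(L,S)$ has solvable word problem, and let $S_n$ be $S$ followed by $n$ copies of the identity. Let $P$ consist of the $(L,S_n)$ with $n$ outside the halting set. Then $P$ satisfies (2). Some tuple in the group $H$ of (1) has $P$, since the empty set is c.e., and so $L$ embeds in $H$. Thus Theorem \ref{thm:A} contains Clapham's theorem, and it is the proof of the embedding theorem that has to be simplified. We prove Theorems \ref{thm:A} and \ref{thm:B} in full.

\subsection{The method and earlier work}

The proof of Theorem \ref{thm:B} has three steps.
\begin{itemize}
\item A Turing machine gives finitely many partial affine maps of $\Z^5$. In the graph they define, the loops at the origin spell relations of $G$, and the component of the origin is decidable.
\item The linear parts of these maps define an HNN extension $Q$ of $\Z^5$. Their translation parts define a second copy $C$ of the free group $F$ on the stable letters. One application of Britton's Lemma shows that $F\cap C$ is the group of loops and that the set $FC$ is decidable.
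\item Higman's rope trick, applied to the double of $Q$ along $C$, gives $H$.
\end{itemize}

The closest earlier proof of Theorem \ref{thm:B}, and the most economical one we know, is that of Aanderaa and Cohen \cite{AC}; their construction is outlined in \cite[Section 4]{CV}. We take from it the idea of writing machine instructions as affine maps and attaching a stable letter to each. There the machine acts on the conjugates of a generator of $\Z^2*\Z$. Further stable letters, one of which conjugates two free subgroups of infinite rank, translate numbers into words. The last extension is taken along subgroups that must first be identified as HNN extensions themselves, and the word problem has to be followed through this whole tower.

Here the base group is abelian and there is no translation stage. The word problem comes down to Proposition \ref{prop:retracts}, whose proof is a few lines long. We have not found this proposition, or the resulting proof of Theorem \ref{thm:B}, in the literature.

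The other ingredients are known. Coding computations by the set on which two morphisms agree goes back to Post \cite{Post}. Making a machine record its history is due to Lecerf \cite{Lecerf} and Bennett \cite{Bennett}. Two copies of a machine, only one of which carries the input, also appear in embeddings built from $S$-machines \cite[Section 6.4]{Sapir}. The rope trick is Higman's, see \cite[Section IV.7]{LS} and \cite{FFZ}. The short passage from the embedding theorem to Theorem \ref{thm:A} is Rauzy's.

Clapham's theorem also follows from much stronger results with much longer proofs, such as those of \cite{BORS} on Dehn functions and the recently announced proof of the Boone-Higman conjecture \cite{OpenAI}.

\subsection{The space of marked groups}

Listing the free group of rank $k$ in shortlex order, one identifies a $k$-marked group with the binary sequence that tells which elements are relations. Let $\mathcal{G}$ be the set of marked groups, and $\mathcal{G}^+$ the set of those with solvable word problem. Two distinct $k$-marked groups are at distance $2^{-n}$, where $n\geq0$ is the first index at which their sequences differ. Markings of different lengths are at distance $2$. A \emph{basic clopen set} is given by $k$ and by finitely many conditions $w=1$ and $w\neq1$.

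The following results of \cite{Rauzy} are quick consequences of the embedding theorem, and we include them. We do not treat the results of \cite{Rauzy} on LEF groups.

\begin{theoremalpha}[Rauzy]\label{thm:C}
\leavevmode
\begin{enumerate}
\item One cannot compute, from a basic clopen set that meets $\mathcal{G}^+$, a word problem algorithm for one of its points.
\item Neither $\mathcal{G}^+$ nor $\mathcal{G}$ has a dense computable sequence.
\item The collection of basic clopen sets disjoint from $\mathcal{G}^+$ is not c.e.
\item $\mathcal{G}$ has no dense sequence whose pairwise distances are uniformly computable.
\end{enumerate}
\end{theoremalpha}

\subsection{Contents of this paper}

Section \ref{sec:vocabulary} states the two normal form theorems that we use. Sections \ref{sec:graph}, \ref{sec:retracts} and \ref{sec:embedding} carry out the three steps above. Theorem \ref{thm:A} is proved in Section \ref{sec:subgroups}, and Theorem \ref{thm:C} in Section \ref{sec:polish}.

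\section{Vocabulary about HNN extensions and amalgams}\label{sec:vocabulary}

Let $B^*$ be the HNN extension of a group $B$ with stable letters $r_i$ and relations $r_i^{-1}ur_i=\lambda_i(u)$, for finitely many isomorphisms $\lambda_i:U_i\to U_i'$ between subgroups of $B$. A \emph{pinch} is a word $r_i^{-1}ur_i$ with $u\in U_i$, or $r_iur_i^{-1}$ with $u\in U_i'$. A pinch can be replaced by an element of $B$.

\begin{lem}[{Britton, see \cite[Section IV.2]{LS}}]\label{lem:britton}
The group $B$ embeds in $B^*$. A word without pinches has the least number of stable letters among the words that represent the same element.
\end{lem}

\begin{lem}[{see \cite[Section I.1.2]{Serre}}]\label{lem:amalgam}
In an amalgam $Q*_C\bar Q$, the elements outside $C$ are exactly the products $q_1\cdots q_n$, $n\geq1$, whose terms lie alternately in $Q\setminus C$ and $\bar Q\setminus C$, beginning with either. The length $n$, the factor that contains $q_1$, and the coset $q_1C$ depend only on the element.
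\end{lem}

Suppose that $B$, $Q$ and $\bar Q$ are finitely generated with solvable word problem, and that the subgroups $U_i$, $U_i'$ and $C$ are finitely generated with decidable membership. An element of one of these subgroups can be written in its generators by exhaustive search. We can therefore remove pinches in $B^*$, and compute alternating products in $Q*_C\bar Q$. This solves the word problem in both groups. It also decides whether an element of $B^*$ lies in $B$, and if so rewrites it in the generators of $B$. The same holds relative to an oracle.

\section{A graph whose loops spell relations}\label{sec:graph}

Until the proof of Theorem \ref{thm:B} is complete, we fix $G=\langle A\mid R\rangle$, where $A$ is finite and $R$ is a c.e. set of words over $A^{\pm1}$.

\begin{defn}
A \emph{rule} on $\Z^k$ is a bijection between two cosets, of the form
\[
f:v+U\longrightarrow v'+U',\qquad v+u\longmapsto v'+\lambda(u),
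\]
where $\lambda:U\to U'$ is an isomorphism between subgroups of $\Z^k$. Each rule carries a \emph{label}, which is a possibly empty word over $A^{\pm1}$.

The \emph{graph} of a finite family of rules has vertex set $\Z^k$. For each rule $f$ and each point of its domain, it has an edge from this point to its image, with the label of $f$. A path may cross an edge backwards, and then reads the inverse of its label. A \emph{loop} is a path from $0$ to $0$.
\end{defn}

\begin{prop}\label{prop:graph}
From a program enumerating $R$, one can compute a finite family of rules on $\Z^5$ whose graph has the following properties.
\begin{enumerate}
\item The connected component $V$ of $0$ is a decidable set.
\item The label of every loop is trivial in $G$.
\item Every word of $R$ is the label of a loop.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a Turing machine, written as rules on $\Z^3$.}
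Take a one-tape Turing machine whose states are positive integers and whose symbols are $0,\dots,m-1$. The blank is $0$, and the letters of $A^{\pm1}$ are among the other symbols. We choose the machine so that, when started in state $1$ just to the right of a word $w$, it reaches the halting state $2$ if and only if $w\in R$, and its tape is then blank.

Code a configuration by $(s,y,z)$, where $s$ is the state. The base $m$ digits of $y$, least significant first, are the symbols read leftwards from the cell to the left of the head. Those of $z$ are the symbols read rightwards from the scanned cell. Consider the following rules, in which $y$ and $z$ range over $\Z$:
\begin{align*}
(0,y,0)&\mapsto(0,my+a,0) &&\text{for each }a\in A^{\pm1},\\
(0,y,0)&\mapsto(1,y,0),\\
(s,y,mz+a)&\mapsto(s',my+b,z) &&\text{for each instruction }(s,a)\to(s',b,\text{right}),\\
(s,my+c,mz+a)&\mapsto(s',y,m^2z+mb+c) &&\text{for each }(s,a)\to(s',b,\text{left})\text{ and }0\leq c<m,\\
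(2,0,0)&\mapsto(0,0,0).
\end{align*}
The rules of the first line have label $a$, and the others have the empty label. Number all of them $\mu_1,\dots,\mu_n$.

A \emph{run} is a possibly empty sequence $\gamma=i_1\dots i_l$ such that $\xi(\gamma)=\mu_{i_l}\circ\dots\circ\mu_{i_1}(0)$ is defined. Its label is the product of the labels of $\mu_{i_1},\dots,\mu_{i_l}$. Coordinates stay non-negative along a run. A run thus writes a word, simulates the machine on it, and can return to $0$, to start again, exactly when this word is in $R$. Hence the labels of the runs with $\xi(\gamma)=0$ are exactly the concatenations of words of $R$.

\emph{Step 2: recording the history, on two levels.}
On $\Z^5=\Z^3\times\Z\times\Z$, take for each $1\leq i\leq n$ and each \emph{level} $e\in\{0,1\}$ the rule
\[
(\xi,h,e)\mapsto(\mu_i(\xi),(n+1)h+i,e).
\]
It has the label of $\mu_i$ if $e=0$, and the empty label if $e=1$. Add one more rule, the \emph{bridge} $(0,h,0)\mapsto(0,h,1)$, with the empty label. In all these rules $h$ ranges over $\Z$.

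For a run $\gamma=i_1\dots i_l$, let $h(\gamma)$ be the number written $i_1\dots i_l$ in base $n+1$. It is $0$ for the empty run. Put $[\gamma,e]=(\xi(\gamma),h(\gamma),e)$. We claim that $V$ is the set of all $[\gamma,e]$.

These vertices are connected to $0$, using the bridge at $h=0$. They form a set that is stable under the rules and under the inverse of the bridge. Finally, suppose that $[\gamma,e]$ is in the image of a rule built from $\mu_i$. Then $h(\gamma)\equiv i$ modulo $n+1$, so $\gamma=\gamma'i$ for some run $\gamma'$. As rules are injective, the preimage is $[\gamma',e]$. This proves the claim.

To decide whether $(\xi,h,e)\in V$, check that $h\geq0$ and $e\in\{0,1\}$, read $\gamma$ from the digits of $h$, and check that it is a run with $\xi(\gamma)=\xi$. This gives (1).

Assign to $[\gamma,0]$ the value in $G$ of the label of $\gamma$, and to $[\gamma,1]$ the value $1$. Crossing an edge multiplies the value on the right by the label of the edge. For the bridge, this holds because runs with $\xi(\gamma)=0$ have trivial label in $G$. This gives (2).

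For $w\in R$, take a run $\gamma$ with label $w$ and $\xi(\gamma)=0$. Follow $\gamma$ on level $0$, cross the bridge, retrace $\gamma$ on level $1$, and cross back to $0$. This loop has label $w$, which gives (3).
\end{proof}

\section{Two retracts of an HNN extension of \texorpdfstring{$\Z^5$}{Z5}}\label{sec:retracts}

Denote the rules of Proposition \ref{prop:graph} by $f_i:v_i+u\mapsto v_i'+\lambda_i(u)$, where $\lambda_i:U_i\to U_i'$ and $i\in I$. Write the elements of $\Z^5$ multiplicatively as $x^v$, and put
\[
Q=\langle\,\Z^5,\ r_i\ (i\in I)\mid r_i^{-1}x^ur_i=x^{\lambda_i(u)}\ \ (u\in U_i)\,\rangle.
\]
Subgroups of $\Z^5$ are finitely generated and have decidable membership. So $Q$ is finitely presented and has solvable word problem.

The $r_i$ freely generate a subgroup $F$, and killing $\Z^5$ defines a retraction $\pi:Q\to F$. Define a morphism $\beta:F\to Q$ and two subgroups of $Q$ by
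\[
\beta(r_i)=x^{-v_i}\,r_i\,x^{v_i'},\qquad C=\beta(F),\qquad N=F\cap C.
\]
Since $\pi\beta=\mathrm{id}_F$, we have
\[
C=\{q\in Q:\beta\pi(q)=q\},\qquad N=\{p\in F:\beta(p)=p\}.
\]
In particular, membership in $C$ and in $N$ is decidable.

A path in the graph \emph{traces} a word in the $r_i^{\pm1}$: we write $r_i$ for an edge of $f_i$ crossed forwards, and $r_i^{-1}$ for one crossed backwards.

\begin{prop}\label{prop:retracts}
The group $N$ is the set of elements of $F$ traced by loops, and membership in the set $FC$ is decidable in $Q$.
\end{prop}

\begin{proof}
Let $F$ act on the right on the set $Q$ by $q\star p=p^{-1}q\,\beta(p)$. The stabilizer of $1=x^0$ is $N$. For $v\in\Z^5$,
\[
x^v\star r_i=(r_i^{-1}x^{v-v_i}r_i)\,x^{v_i'},\qquad
x^v\star r_i^{-1}=(r_i\,x^{v-v_i'}r_i^{-1})\,x^{v_i}.
\]
The first bracket is a pinch exactly when $f_i(v)$ is defined, and the result is then $x^{f_i(v)}$. The second is a pinch exactly when $f_i^{-1}(v)$ is defined, and the result is then $x^{f_i^{-1}(v)}$. So if a path from $0$ to $v$ traces $p$, then $1\star p=x^v$.

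Now let $p$ be any freely reduced word. Write $p=p'p''$, where $p'$ is the longest prefix traced by a path from $0$, and let $v\in V$ be the end of this path. Then
\begin{equation}\label{eq:orbit}
1\star p=x^v\star p''=(p'')^{-1}\,x^v\,\beta(p'').
\end{equation}
The word on the right has $2|p''|$ stable letters and no pinch. There is none inside either half because $p''$ is freely reduced, and none in the middle because $p'$ is maximal. By Lemma \ref{lem:britton}, $1\star p=1$ if and only if $p''$ is empty and $v=0$. This proves the first statement.

Equation \eqref{eq:orbit} and Lemma \ref{lem:britton} also show that a word $q$ with $l$ stable letters lies in the orbit $1\star F$ if and only if
\[
q\star p^{-1}\in\{x^v:v\in V\}\quad\text{for some }p\in F\text{ of length at most }l.
\]
As $V$ is decidable, so is this orbit. Finally, $q\in FC$ if and only if $\pi(q)^{-1}q\in1\star F$. Indeed, if $q=p_0\beta(p)$ with $p_0,p\in F$, then $\pi(q)^{-1}q=p^{-1}\beta(p)=1\star p$. Conversely, $1\star F\subseteq FC$.
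\end{proof}

\section{The embedding theorem}\label{sec:embedding}

\subsection{The double of \texorpdfstring{$Q$}{Q}}

Let $q\mapsto\bar q$ be an isomorphism from $Q$ onto a second copy $\bar Q$, and put
\[
K=Q*_C\bar Q,\qquad D=\langle F,\bar F\rangle\leq K,
\]
where each $c\in C$ is identified with $\bar c$. The group $K$ is finitely presented and has solvable word problem. In $K$ we have $F\cap C=\bar F\cap C=N$, and $p=\bar p$ for $p\in N$.

\begin{lem}\label{lem:double}
We have $D=F*_N\bar F$, and membership in $D$ is decidable in $K$.
\end{lem}

\begin{proof}
Every element of $F*_N\bar F$ outside $N$ is an alternating product of elements of $F\setminus N$ and $\bar F\setminus N$. In $K$, this is an alternating product as in Lemma \ref{lem:amalgam}, so it lies outside $C$. Hence $D=F*_N\bar F$ and $D\cap C=N$.

Let $\kappa\in K$. If $\kappa\in C$, test whether $\kappa\in N$. Otherwise, write $\kappa$ as an alternating product $q_1\cdots q_n$, where by symmetry $q_1\in Q$. If $\kappa\in D$, then $q_1\in FC$ by the previous paragraph and Lemma \ref{lem:amalgam}. We test this with Proposition \ref{prop:retracts}, and reject $\kappa$ if it fails. If it holds, we search for $p\in F$ with $p^{-1}q_1\in C$. Then $\kappa\in D$ if and only if $p^{-1}\kappa\in D$. As $p^{-1}\kappa$ lies in $C$ or has length $n-1$, the procedure terminates.
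\end{proof}

\subsection{The rope trick}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\psi$ be the morphism from $F$ to the free group on $A$ that sends $r_i$ to the label of $f_i$. By Propositions \ref{prop:graph} and \ref{prop:retracts}, the set $\psi(N)$ contains $R$ and consists of relations of $G$. By Lemma \ref{lem:double}, there is thus a morphism $\varphi:D\to G$ that is induced by $\psi$ on $F$ and is trivial on $\bar F$. Form the HNN extension
\[
H=\langle\,K\times G,\ t\mid t^{-1}(\kappa,1)\,t=(\kappa,\varphi(\kappa))\ \ (\kappa\in D)\,\rangle.
\]
It contains $G$.

The group $H$ is presented on $t$, $A$ and the generators of $K$ by the relations $R$ together with finitely many others: those of $K$, those making $A$ commute with the generators of $K$, and
\[
t^{-1}r_i\,t=r_i\,\psi(r_i),\qquad t^{-1}\bar r_i\,t=\bar r_i\qquad(i\in I).
\]
These finitely many relations are computed from the rules, and they imply $R$. Indeed, given $w\in R$, choose $p\in N$ with $\psi(p)=w$. The relations of $K$ give $p=\bar p$, and so
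\[
p\,w=t^{-1}p\,t=t^{-1}\bar p\,t=\bar p=p.
\]

The associated subgroups of $H$ are $D\times1$ and the graph of $\varphi$, both finitely generated. Given $(\kappa,g)$, Lemma \ref{lem:double} decides whether $\kappa\in D$. If it does lie in $D$, we write it in the $r_i$ and $\bar r_i$, which gives a word for $\varphi(\kappa)$. An oracle for the word problem of $G$ then tells whether $g=1$ and whether $g=\varphi(\kappa)$. By Section \ref{sec:vocabulary}, this oracle solves the word problem of $H$.
\end{proof}

\section{Subgroups of finitely presented groups}\label{sec:subgroups}

\subsection{Countably many generators}

We use a variant of the embedding of Higman, Neumann and Neumann \cite{HNN}. For another effective version, see \cite[Theorem 4]{Darbinyan}.

\begin{cor}\label{cor:countable}
Let $G=\langle g_0,g_1,\ldots\mid R\rangle$, with $R$ c.e. From a program enumerating $R$, one can compute a finite presentation of a group $H$ that contains $G$, and a word for each $g_j$ in the generators of $H$. If the word problem of $G$ over the $g_j$ is solvable, then so is that of $H$.
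\end{cor}

\begin{proof}
Put $g_j=1$ for $j<0$. Let $M$ be the free product of $G$ with the free group on letters $y_j$, $j\in\Z$. It has automorphisms
\[
\sigma:y_j\mapsto y_{j+1},\qquad\tau:y_j\mapsto y_jg_j,
\]
both equal to the identity on $G$. Let $E$ be the semi-direct product of $M$ by the free group on $\sigma$ and $\tau$. It is generated by $y_0$, $\sigma$ and $\tau$, because
\[
y_j=\sigma^jy_0\sigma^{-j},\qquad g_j=y_j^{-1}\tau y_j\tau^{-1}.
\]
A word in these three generators can be effectively rewritten as a word in the $g_j$ and $y_j$, followed by a word in $\sigma$ and $\tau$. It is trivial if and only if the first word is trivial in $M$ and the second is freely trivial. This condition is c.e., uniformly in $R$. By the normal form in free products, it is decidable when the word problem of $G$ is. Apply Theorem \ref{thm:B} to $E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

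\begin{proof}
Let $H$ be as in (1), and list effectively all finite tuples of words $T_0,T_1,\ldots$ in its generators. Since $H$ has solvable word problem, the sequence $(\langle T_n\rangle,T_n)$ is computable. The indices at which it has $P$ do not form a c.e. set, which gives (2).

Conversely, let $(G_n,S_n)$ be a computable sequence such that $X=\{n:(G_n,S_n)\text{ has }P\}$ is not c.e. List the entries of $S_0,S_1,\ldots$ one after another as generators of $\bigoplus_nG_n$. The word problem over these generators is solved one coordinate at a time. Corollary \ref{cor:countable} gives a finitely presented group $H$ with solvable word problem, and a computable sequence of tuples of words $T_n$ with $(\langle T_n\rangle,T_n)\cong(G_n,S_n)$. If the set of tuples of $H$ that have $P$ were c.e., then $X$ would be c.e. So (1) holds.
\end{proof}

\section{The space of marked groups is not computably Polish}\label{sec:polish}

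The arguments of this section are those of \cite{Rauzy}, which builds on Miller \cite{Miller} and credits Bienvenu for the sets used in (1). We shorten them in two places: the last amalgam in Miller's construction is omitted, and (2) is deduced from (1).

\begin{proof}[Proof of Theorem \ref{thm:C}]
Given enumerations of disjoint sets $X,Y\subseteq\N$, consider the group
\[
\langle z,g_0,g_1,\ldots\mid g_j=1\ (j\in X),\ \ g_j=z\ (j\in Y)\rangle.
\]
It is free and $z\neq1$ in it. Its word problem over these generators is solvable if $X$ and $Y$ are finite. Embed it in $H(X,Y)$ by Corollary \ref{cor:countable}. Let $\Omega(X,Y)$ be the basic clopen set defined by the relations of $H(X,Y)$ and by $z\neq1$.

This set is computed from the enumerations. It contains $H(X,Y)$, so it meets $\mathcal{G}^+$ when $X$ and $Y$ are finite. In any of its points, the set $\{j:g_j=1\}$ contains $X$ and is disjoint from $Y$.

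Now fix disjoint c.e. sets $X$ and $Y$ that no decidable set separates, for instance the sets of programs that output $0$, respectively $1$, on their own code. Then $\Omega(X,Y)$ does not meet $\mathcal{G}^+$.

(1) Such an algorithm would apply to $\Omega(X\cap\{n\},Y\cap\{n\})$ for every $n$. Testing whether $g_n=1$ in the group it returns would separate $X$ from $Y$.

(2) A computable sequence lies in $\mathcal{G}^+$. If it were dense in $\mathcal{G}^+$, we could search it for a point of any given basic clopen set that meets $\mathcal{G}^+$, contrary to (1).

(3) Let $X_e$ and $Y_e$ be enumerated like $X$ and $Y$, except that both enumerations stop if the $e$-th Turing machine halts. Then $\Omega(X_e,Y_e)$ is disjoint from $\mathcal{G}^+$ exactly when this machine does not halt.

(4) Suppose that such a sequence exists, and let $k$ be the number of generators of $H(X,Y)$. Its $k$-marked terms can be listed, since they are the terms at distance less than $2$ from a fixed one of them.

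Let $W_n\subseteq\{0,1\}^n$ be the set of prefixes of length $n$ of $k$-marked groups. A string lies outside $W_n$ exactly when a word it declares non-trivial is a consequence of those it declares trivial, and this is a c.e. condition. By density, $|W_n|$ is the largest number of $k$-marked terms at pairwise distances greater than $2^{-n}$. Search until $a$ such terms and $2^n-a$ strings outside $W_n$ have been found, for some $a$. This computes $W_n$.

Given a word $w$, take $n$ so large that $w$ and the relators of $H(X,Y)$ are among the first $n$ elements of the free group. Then $w\neq1$ in $H(X,Y)$ if and only if some string of $W_n$ declares these relators trivial and $w$ non-trivial. So $H(X,Y)\in\mathcal{G}^+$, a contradiction.
\end{proof}

\end{document}
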